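\documentclass[a4paper]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb, enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\bP{\mathbb{P}}
\def\bQ{\mathbb{Q}}
\def\cH{\mathcal{H}}
\def\cE{\mathcal{E}}
\def\bone{\mathbf{1}}
\def\Exp{\mathrm{Exp}}
\def\eps{\epsilon}

\begin{document}
\title{The current--voltage law of a disordered diode lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a large square lattice of diodes with independent random threshold voltages. Its potential solves an undiscounted Markov chain BSDE to a hitting time, with a driver which is not balanced. We show that the disorder changes the macroscopic law. For an exactly solvable distribution of thresholds, and diodes which are Ohmic once open, the current is of the order of the \emph{square} of the excess voltage. This is the exponent predicted for threshold networks by Roux and Herrmann in 1987. More generally, the lattice raises the exponent of its components by exactly one. For every bounded threshold distribution with a bounded density, we show that the exponent is raised by an amount between $1/8$ and $2$. The main step is to prove that all nearly shortest paths run mostly through one sparse set of nodes, whose density we find up to a constant factor in the solvable case.
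\end{abstract}

\section{Introduction}

Much of our understanding of resistor networks comes from their connection with Markov chains. For circuits which violate Ohm's law, an existence theory goes back to Duffin \cite{Duffin}. Cohen \cite{Cohen} recovered the probabilistic picture, by showing that the potential in a circuit with diodes solves an undiscounted Backward Stochastic Differential Equation up to a hitting time. These results tell us that the circuit has a well defined state. They leave open the first question one would ask about a large circuit, namely how the current depends on the applied voltage.

For components which conduct only above a random threshold, physicists have long expected that the network does not inherit the law of its parts. Roux and Herrmann \cite{RH} considered a square lattice of components which are linear above threshold. From simulations and a heuristic argument, they concluded that the current grows like $(V-V_c)^2$ above a critical voltage $V_c$. This quadratic law has since been used to describe the flow of yield stress fluids, and of immiscible mixtures, through porous media \cite{LDRT, SH}. For a related model of arrays of metallic dots, a scaling argument of Middleton and Wingreen \cite{MW} suggests the exponent $5/3$. The problem has been analysed on a tree \cite{Tree}, but we know of no previous rigorous determination of the exponent on a lattice.

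In this paper, we prove the quadratic law for a lattice of diodes with a solvable distribution of thresholds (Theorem \ref{thm:main}). The result holds for any forward characteristic $g$. Roughly speaking, if one diode passes a current $g(\eps)$ at a voltage $\eps$ above its threshold, then the lattice passes a current density of order $\eps\, g(\eps)$. For general thresholds, where no exact formulae are available, we prove that the extra factor lies between two positive powers of $\eps$ (Theorem \ref{thm:general}). We do not identify the exponent in that generality.

The current flows along nearly shortest paths of a first passage percolation. In the solvable case, we show that paths whose excess weight is $\eps$ per step are essentially confined to a single set of nodes, with spacing of order $1/\eps$. The closest earlier results concern last passage percolation. The cost of many \emph{disjoint} paths was found by Basu, Ganguly, Hammond and Hegde \cite{BGHH}, and our lower bound is of the same kind. Disjoint paths do not give an upper bound, because a current can split and recombine on every scale. Nearly optimal paths with fixed endpoints were studied in the Brownian model by Ganguly and Hammond \cite{GH}. We need to treat all endpoints and all scales together, while losing only a constant factor. We do this by showing that each time scale forbids a range of distances between nearly optimal paths, and that these ranges overlap.

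Several of our tools are known. The solvable percolation is that of \cite{Sep, OC}. We adapt to it the generating function identity of Rains \cite{Rains}, its use for exit points by Emrah, Janjigian and Sepp\"al\"ainen \cite{EJS}, and the queueing construction of coupled stationary solutions \cite{FM, FS}. The use of that construction to obtain independent random walks on the two sides of a point is due to Bal\'azs, Busani and Sepp\"al\"ainen \cite{BBS}. For general weights, polynomial coalescence bounds were obtained by perturbing the weights in \cite{DEP}, in the undirected model. We prove all the versions that we need.

We first describe the circuit (Section \ref{basic}), then state the results and reduce them to questions about paths (Section \ref{law}). General thresholds are treated in Section \ref{general}, and the solvable case in Sections \ref{bounds} and \ref{separation}. Section \ref{applic} gives applications.

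\subsection{Introducing diode lattices}\label{basic}

Consider the directed graph on $\bZ^2$ in which each node $(t,x)$ has a \emph{straight} edge to $(t+1,x)$ and a \emph{slanted} edge to $(t+1,x+1)$. This is the square lattice, read along a diagonal. We call $t$ the layer and $x$ the column. Each edge $e$ has a threshold $\omega_e\geq0$. The circuit of size $N$ is the cylinder $0\leq t\leq N$, $x\in\bZ/N\bZ$.

Let $g:\bR^+\to\bR^+$ be continuous and nondecreasing, with $g(0)=0$. Given a function $v$ on the nodes, the excess voltage and the current on the edge $e$ from $p$ to $q$ are
\[\delta_e=(v(p)-v(q)-\omega_e)^+,\qquad i_e=g(\delta_e).\]
The choice $g(\delta)=\delta$ is the usual piecewise linear model of a diode in series with a resistor.

\begin{definition}
A \emph{potential} at voltage $V\geq0$ is a function $v$, equal to $V$ on layer $0$ and to $0$ on layer $N$, such that at every other node the incoming and outgoing currents are equal. The \emph{total current} is the sum of the currents leaving layer $0$.
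\end{definition}

\begin{lemma}
A potential exists, and the currents $i_e$ do not depend on its choice.
\end{lemma}
\begin{proof}
The function $v\mapsto\sum_e\int_0^{\delta_e}g$ is continuously differentiable, and does not increase when $v$ is truncated to $[0,V]$. It therefore has a minimiser with the given boundary values, and the first order condition is the balance of currents. For two potentials, summation by parts gives
\[\sum_{e=(p,q)}(i_e-i'_e)\big(v(p)-v(q)-v'(p)+v'(q)\big)=0.\]
Every term is nonnegative, and is positive if $i_e\neq i'_e$.
\end{proof}

\begin{remark}
Let $X$ be the Markov chain which crosses each edge, in either direction, at rate one. In the notation of \cite{Cohen}, let $A$ be its rate matrix, $M$ its martingale part and $\tau$ the hitting time of the two boundary layers. Then $Y_s=v(X_s)$ and $Z_s=v$ solve
\[Y_s=v(X_\tau)+\int_{]s,\tau]}f(X_{u-},Z_u)du-\int_{]s,\tau]}Z_u^*dM_u,\]
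where $f(p,z)+z^*Ap$ is the net current into $p$ when the voltages are $z$. A closed diode has zero conductance, so this driver is not $\gamma$-balanced for any $\gamma>0$. This degeneracy is the source of the behaviour described below.
\end{remark}

The weight $\omega(\pi)$ of a directed path $\pi$ is the sum of its thresholds. We write $T(p,q)$ for the least weight of a path from $p$ to $q$, with $T=\infty$ if there is none, and call a minimising path a geodesic. When using $T$ for the cylinder, we extend the thresholds periodically and lift paths to the plane.

\begin{definition}
A \emph{crossing} is a directed path from layer $0$ to layer $N$. Let $V_N$ be the least weight of a crossing. A crossing is \emph{$\eps$-optimal} if its weight is at most $V_N+\eps N$. We write $I_N(\eps)$ for the total current at voltage $V_N+\eps N$.
\end{definition}

As the graph has no directed cycles, the current is a sum of positive flows $I_\pi$ along crossings $\pi$. Every diode on such a \emph{conducting} crossing is open, so
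\begin{equation}\label{eq:drop}
\omega(\pi)+\sum_{e\in\pi}\delta_e=V.
\end{equation}
On an arbitrary crossing, the left hand side is at least $V$. In particular, no current flows when $V\leq V_N$.

We say that an event holds \emph{with high probability} if its probability tends to one as $N\to\infty$, with all other parameters fixed. The constants $c,C>0$ depend only on the law of the thresholds, and may change from line to line.

\section{The current--voltage law}\label{law}

Our sharpest result is for the following distribution of thresholds. We write $\Exp(\theta)$ for the exponential law with rate $\theta$.

\begin{assumption}\label{ass:exp}
The thresholds of the straight edges are independent with law $\Exp(1)$. Those of the slanted edges equal a constant $b>0$.
\end{assumption}

\begin{theorem}\label{thm:main}
Under Assumption \ref{ass:exp}, $V_N/N\to b/(1+b)$ in probability. For each $\eta\in]0,1[$ there are constants $c_\eta,C_\eta>0$, depending only on $b$ and $\eta$, such that for every $g$ and every $\eps\in]0,1]$, with high probability,
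\[c_\eta\,\eps\, g\big((1-\eta)\eps\big)\leq \frac{I_N(\eps)}{N}\leq C_\eta\,\eps\, g\big((1+\eta)\eps\big).\]
In particular, if $g(\delta)=\delta$ then $c\eps^2\leq I_N(\eps)/N\leq C\eps^2$ with high probability.
\end{theorem}

A change of exponent also occurs without exact solvability. The next result includes the uniform distribution.

\begin{theorem}\label{thm:general}
Suppose the thresholds of all edges are independent and identically distributed on $[0,1]$, with a bounded density. Then for every $g$ and every $\eps\in]0,1/2]$, for all sufficiently large $N$,
\[c\,\frac{\eps^2}{\log(1/\eps)}\,g(\eps/2)\leq\frac{E[I_N(\eps)]}{N}\leq C\,\eps^{1/8}g(2\eps).\]
\end{theorem}

For comparison, if all thresholds are equal then $I_N(\eps)/N=2g(\eps)$. Both theorems rest on the following deterministic lemma.

\begin{lemma}\label{lem:reduce}
Let $\eta\in]0,1]$.
\begin{enumerate}[(i)]
\item If there are $n$ disjoint $(\eta\eps/2)$-optimal crossings, then
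\[I_N(\eps)\geq \frac{\eta n}{2}\, g((1-\eta)\eps).\]
\item If $\cH$ is a set of nodes, and every $\eps$-optimal crossing has at most $\eta N/4$ nodes outside $\cH$, then
\[I_N(\eps)\leq \frac{8|\cH|}{\eta N}\,g((1+\eta)\eps).\]
\end{enumerate}
\end{lemma}
\begin{proof}
By (\ref{eq:drop}), each conducting crossing is $\eps$-optimal and satisfies $\sum_{e\in\pi}\delta_e\leq\eps N$. Hence
\begin{equation}\label{eq:power}
\sum_e i_e\delta_e=\sum_\pi I_\pi\sum_{e\in\pi}\delta_e\leq\eps N I_N(\eps).
\end{equation}
Along each of the crossings in (i) we have $\sum\delta_e\geq(1-\eta/2)\eps N$. With $s=(1-\eta)\eps$, we have $\delta g(\delta)\geq g(s)(\delta-s)$ for all $\delta\geq0$. The left hand side of (\ref{eq:power}) is therefore at least $n\,g(s)\,\eta\eps N/2$, which proves (i).

For (ii), each conducting crossing has at least $\eta N/(1+\eta)\geq\eta N/2$ edges with $\delta_e\leq(1+\eta)\eps$, and at least $\eta N/4$ of these start in $\cH$. The currents on all such edges thus sum to at least $I_N(\eps)\eta N/4$. There are at most $2|\cH|$ of them, and each carries at most $g((1+\eta)\eps)$.
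\end{proof}

Theorem \ref{thm:main} follows immediately from Lemma \ref{lem:reduce} and the next result, which we prove in Sections \ref{bounds} and \ref{separation}.

\begin{theorem}\label{thm:paths}
Under Assumption \ref{ass:exp}, the following hold.
\begin{enumerate}[(i)]
\item $V_N/N\to b/(1+b)$ in probability.
\item For each $\eps\in]0,1]$, with high probability there are at least $c\eps N$ disjoint $\eps$-optimal crossings.
\item For each $\eta>0$ there is $c_\eta>0$ such that, for each $\eps\in]0,1]$, with high probability there is a set of nodes $\cH$ with two properties. Distinct nodes of $\cH$ in the same layer are at distance at least $c_\eta/\eps$, and every $\eps$-optimal crossing has at most $\eta N$ nodes outside $\cH$.
\end{enumerate}
\end{theorem}

\begin{remark}
The diodes need not share a forward characteristic. If $i_e=g_e(\delta_e)$ with $g_-\leq g_e\leq g_+$, the proof of Lemma \ref{lem:reduce} gives the lower bounds with $g_-$ and the upper bounds with $g_+$. The $g_e$ may depend on the thresholds in any way.
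\end{remark}

\section{General thresholds}\label{general}

In this section we work under the assumptions of Theorem \ref{thm:general}, at first in the half plane $t\geq0$. Let $u(p)=u_t(x)$ be the least weight of a path from layer $0$ to $p=(t,x)$. The optimal path is almost surely unique. We call its nodes the \emph{ancestors} of $p$, and call $p$ their \emph{descendant}. In particular, $p$ is its own descendant. Optimal paths do not cross, so the descendants of a node in any layer form an interval. We use a predictable change of measure to show that few nodes have distant descendants.

\begin{lemma}\label{lem:survival}
For all $s\geq0$ and $k\geq1$, the probability that a given node of layer $s$ has a descendant in layer $s+k$ is at most $Ck^{-2/7}$.
\end{lemma}
\begin{proof}
Call the node $o$ and the probability $a$. We may assume that $a\geq2^{2-k}$. Let $t=s+k$, and let $F_{t'}$ be the set of descendants of $o$ in layer $t'$. By translation invariance, $E[|F_{t'}|]=1$. More generally,
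\begin{equation}\label{eq:transport}
E\Big[\sum_{y\in F_{t}}\chi(y)\Big]=E[\chi(0)]
\end{equation}
for any nonnegative field $\chi$ which is a translation covariant function of the thresholds.

We first identify an unlikely event. Put $\Gamma(y)=|u_t(y+1)-u_t(y)|$. We have $u_{t+1}(1)\leq u_t(0)\wedge u_t(1)+1$, while discarding the first edge of each path shows that $E[u_{t+1}(1)]\geq E[u_t(0)]$. Hence $E[\Gamma(0)]\leq2$. Fix $1\leq j\leq k$, and let $\gamma(y)$ be the column of the ancestor of $(t,y)$ in layer $t-j$. Then $\gamma$ is nondecreasing, and $E[\gamma(1)-\gamma(0)]=1$. If $F_t$ is nonempty, let $y_-$ and $y_+$ be the columns immediately to its left and right. Define the event
\[B_j=\{F_t\neq\emptyset\}\cap\Big\{\gamma(y_+)-\gamma(y_-)>j\ \text{ or }\sum_{y_-\leq y<y_+}\Gamma(y)>j\Big\}.\]
By (\ref{eq:transport}) and Markov's inequality, $\bP(B_j)\leq 6/j$.

We now change measure. Write $\omega_e=\phi(G_e)$, where the $G_e$ are independent standard normal variables and $\phi$ is increasing. Choose $m$ with $\bP(|G_e|>m)\leq1/64$. As the density of $\omega_e$ is bounded, $\phi(x)-\phi(x-\sigma)\geq 2c_0\sigma$ for $|x|\leq m$ and $\sigma\in[0,1]$, where $c_0\in]0,1]$ is a constant. Let $B$ be the event that $F_t\neq\emptyset$, that $\sum_{s\leq t'<t}|F_{t'}|\leq 2k/a$, and that every path of $k$ edges from $o$ has at least $k/2$ edges with $|G_e|\leq m$. Markov's inequality and a union bound give
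\[\bP(B)\geq a-a/2-4^k64^{-k/2}\geq a/4.\]
Let $\cE$ consist of the edges leaving $F_{t'}$, for those $t'\in[s,t[$ with $\sum_{s\leq t''\leq t'}|F_{t''}|\leq2k/a$. Then $|\cE|\leq4k/a$, and membership of an edge in $\cE$ is determined by earlier layers. Put
\[\sigma=\sqrt{a/k},\qquad G'_e=G_e-\sigma\bone_{e\in\cE},\qquad \frac{d\bQ}{d\bP}=\Lambda=\exp\Big(\sum_{e\in\cE}\big(\sigma G_e-\sigma^2/2\big)\Big).\]
Conditioning on one layer at a time, we see that the $G'_e$ are independent standard normal variables under $\bQ$, and that $E[\Lambda^{-4}]\leq\exp(10\sigma^2\cdot4k/a)=e^{40}$. By H\"older's inequality, $\bP(B)\leq\bQ(B)^{4/5}E[\Lambda^{-4}]^{1/5}$, so $\bQ(B)\geq ca^{5/4}$.

Use primes for objects defined by the thresholds $\phi(G'_e)$. We claim that $u'=u$ at every node which is not a new descendant of $o$. Indeed, suppose the new optimal path to such a node contained an old descendant of $o$, and let $q$ be the first. The part of this path before $q$ avoids $o$ and uses no edge of $\cE$. It is then strictly heavier, with the new thresholds, than the old optimal path to $q$, which is impossible. So the path uses no edge of $\cE$, and the claim follows.

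Let $j=\lfloor c_0\sigma k/3\rfloor$. If $j=0$ then $a\leq C/k$, so suppose $j\geq1$. On $B$, take $y\in F_t$. The last $k$ edges of its old optimal path lie in $\cE$, so
\[u'_t(y)\leq u_t(y)-c_0\sigma k\leq u_t(y)-3j.\]
By the claim, $y\in F'_t$. Suppose that $B'_j$ fails. As $\gamma'(y'_+)-\gamma'(y'_-)\leq j$, the node $(t,y)$ can be reached from one of the two nodes $p_\pm=(t-j,\gamma'(y'_\pm))$. Neither is a new descendant of $o$, so for that choice of sign
\[u_t(y)\leq u(p_\pm)+j=u'(p_\pm)+j\leq u'_t(y'_\pm)+j\leq u'_t(y)+2j.\]
This is a contradiction. Hence $B\subseteq B'_j$, and
\[ca^{5/4}\leq\bQ(B'_j)=\bP(B_j)\leq C(ak)^{-1/2}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
We first prove the upper bound. Define $u$ and descendants on the cylinder in the same way. The \emph{slack} of an edge $e$ from $p$ to $q$ is $u(p)+\omega_e-u(q)\geq0$. When positive, it equals $\omega_e$ plus a variable independent of $\omega_e$. It therefore lies in $]0,\kappa]$ with probability at most $C\kappa$.

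Let $k=\lceil\eps^{-7/16}\rceil$ and $\kappa=4k\eps$. Let $\cH$ consist of
\begin{itemize}
\item the nodes of the last $2k+1$ layers,
\item the nodes with a descendant $k$ layers later, and
\item the nodes with a descendant, fewer than $k$ layers later, at which an edge with slack in $]0,\kappa]$ starts.
\end{itemize}
Outside the last $2k+1$ layers, the second condition involves at most $N$ columns, so Lemma \ref{lem:survival} applies. In the third, each edge accounts for at most $k$ nodes. Hence, for large $N$,
\[E[|\cH|]\leq3kN+CN^2(k^{-2/7}+k\kappa)\leq C\eps^{1/8}N^2.\]
The slacks along an $\eps$-optimal crossing sum to at most $\eps N$, so at most $\eps N/\kappa$ of them exceed $\kappa$. If a node of the crossing is not in $\cH$, then one of the next $k$ edges has positive slack, and the first such slack exceeds $\kappa$. So at most $k\eps N/\kappa=N/4$ of its nodes lie outside $\cH$. We conclude by Lemma \ref{lem:reduce}(ii) with $\eta=1$.

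For the lower bound, fix $\ell\geq3$, and let $y^*$ minimise the mean of $T_y=T((0,0),(\ell,y))$ over $0\leq y\leq \ell$. Call this minimum $m$. Changing one layer of thresholds changes $T_y$ by at most one. With $\lambda=\sqrt{\log\ell/\ell}$, the Azuma--Hoeffding inequality gives
\[\sum_yE[e^{-\lambda(T_y-m)}]\leq(\ell+1)e^{\lambda^2\ell/2}\leq\ell^2.\]
Let $n=\lfloor N/\ell\rfloor$. Summing over the positions of a crossing in the layers $0,\ell,\ldots,n\ell$, we obtain $E[e^{-\lambda(V_N-nm)}]\leq N\ell^{2n}$. So $V_N\geq n(m-3\sqrt{\ell\log\ell})$ with high probability.

Now concatenate $n$ geodesics with displacement $(\ell,y^*)$, and finish with straight edges. Starting from columns $\ell+1$ apart gives $\lfloor N/(\ell+1)\rfloor$ disjoint crossings. By Hoeffding's inequality, with high probability all of them have weight at most $nm+N^{2/3}$, and so are $4\sqrt{\log\ell/\ell}$-optimal. Take $\ell=\lceil C\eps^{-2}\log(1/\eps)\rceil$ and apply Lemma \ref{lem:reduce}(i) with $\eta=1/2$.
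\end{proof}

\section{Exponential passage time bounds}\label{bounds}

From now on Assumption \ref{ass:exp} is in force. We work in the plane unless crossings are mentioned. Geodesics are almost surely unique, and the model is invariant under the reflection $p\mapsto-p$ combined with reversal of the edges. We put
\[\theta_*=\frac1b,\qquad\alpha(\theta)=\frac{\theta^2}{(1+\theta)^2},\qquad\alpha=\alpha(\theta_*),\qquad\mu=\frac b{1+b}.\]
For a number of layers $\ell$, we always write $W=\ell^{2/3}$.

The random walks $\Sigma$ below have steps formed from a constant and at most two independent exponential variables, with rates in $[\theta_*/2,2\theta_*]$. By Doob's inequality, such a walk with drift $m$ satisfies
\begin{equation}\label{eq:walk}
E\Big[\exp\Big(\frac{\kappa}{\sqrt n}\max_{k\leq n}|\Sigma_k-km|\Big)\Big]\leq Ce^{C\kappa^2}\qquad\text{for }0\leq\kappa\leq c\sqrt n.
\end{equation}

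Given an initial profile $u_0$, independent of the thresholds, let
\begin{equation}\label{eq:u}
u_t(x)=\min_y\big\{u_0(y)+T((0,y),(t,x))\big\},\qquad\rho_t(x)=b+u_t(x-1)-u_t(x).
\end{equation}
We call the $\rho_t(x)$ \emph{masses}. Let $\omega_{t,x}$ be the threshold of the straight edge leaving $(t,x)$, and put $m_t(x)=\rho_t(x)\wedge\omega_{t,x}$. Then
\begin{equation}\label{eq:update}
u_{t+1}(x)=u_t(x)+m_t(x),\qquad\rho_{t+1}(x)=(\rho_t(x)-\omega_{t,x})^++m_t(x-1).
\end{equation}
The update of the masses is monotone. Take independent $\Exp(1)$ variables $e_x$. Let $u^{\theta,\theta'}$ be the solution with $u_0(0)=0$ and with initial masses $e_x/\theta$ for $x\leq0$ and $e_x/\theta'$ for $x\geq1$. We write $u^\theta=u^{\theta,\theta}$, and let $\zeta^\theta(t,x)$ be the minimiser in (\ref{eq:u}) for this solution. It is almost surely unique, and is nondecreasing in $x$.

\begin{lemma}\label{lem:identity}
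In every layer, the masses of $u^\theta$ are independent $\Exp(\theta)$ variables. For $x\geq0$ and $\theta,\theta'>0$,
\[E\big[e^{(\theta-\theta')u^{\theta,\theta'}_\ell(x)}\big]=\exp\int_{\theta'}^\theta\psi(s)ds,\qquad\text{where }\psi(s)=\frac\ell{1+s}+x\Big(b-\frac1s\Big).\]
\end{lemma}
\begin{proof}
The minimum and the difference of two independent exponential variables are independent. For $u^\theta$, replacing $m_t(x-1)$ by $m_t(x)$ in (\ref{eq:update}) therefore does not change the law of the resulting sequence, and this replacement gives back $\rho_t$. This proves the first statement. Similarly, $m_t(x)$ is independent of $(\rho_{t+1}(y))_{y\leq x}$, and these masses and the later thresholds determine $(m_{t'}(x))_{t'>t}$. So $u^\theta_\ell(x)-u^\theta_0(x)$ is a sum of $\ell$ independent $\Exp(1+\theta)$ variables.

For $u^{\theta,\theta'}$, the factor $e^{(\theta-\theta')u_0(x)}$ is $e^{(\theta-\theta')bx}(\theta'/\theta)^x$ times the density which changes the rates of $\rho_0(1),\ldots,\rho_0(x)$ to $\theta$. The difference $u_\ell(x)-u_0(x)$ does not depend on masses to the right of $x$. The expectation is therefore
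\[e^{(\theta-\theta')bx}\Big(\frac{\theta'}\theta\Big)^x\Big(\frac{1+\theta}{1+\theta'}\Big)^\ell.\qedhere\]
\end{proof}

We note that
\begin{equation}\label{eq:psi}
\psi(\theta_*)=\mu\ell,\qquad\psi'(s)=(x-\alpha(s)\ell)/s^2.
\end{equation}

\begin{lemma}\label{lem:exit}
For $\theta\in[\theta_*/2,2\theta_*]$, $K>0$ and all $\ell\geq 1$ and $x$,
\[\bP\big(|\zeta^\theta(\ell,x)-x+\alpha(\theta)\ell|\geq KW\big)\leq Ce^{-cK}.\]
\end{lemma}
\begin{proof}
The law of $\zeta^\theta(\ell,x)-x$ does not depend on $x$. It is thus enough to bound $\bP(\zeta^\theta\geq0)$ when $0\leq x\leq\alpha(\theta)\ell-KW$, and $\bP(\zeta^\theta\leq0)$ when $x\geq\alpha(\theta)\ell+KW$. Let $\lambda=\theta\ell^{-1/3}/4$. All solutions are evaluated at $(\ell,x)$.

In the first case, put $\theta_j=\theta-j\lambda$. Decreasing the right parameter lowers $u_0$ on the positive axis, and decreasing the left parameter raises it on the negative axis. Hence $u^{\theta_0,\theta_1}=u^{\theta_2,\theta_1}$ on $\{\zeta^\theta\geq0\}$. By the Cauchy--Schwarz inequality and Lemma \ref{lem:identity},
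\[\bP(\zeta^\theta\geq0)^2\leq E[e^{\lambda u^{\theta_0,\theta_1}}]\,E[e^{-\lambda u^{\theta_2,\theta_1}}]=\exp\Big(\int_{\theta_1}^{\theta_0}\psi-\int_{\theta_2}^{\theta_1}\psi\Big).\]
By (\ref{eq:psi}), $\psi'\leq(C-cK)W$ on $[\theta_2,\theta_0]$, so this is at most $e^{C-cK}$.

In the second case, put $\theta_j=\theta+j\lambda$. Now $u^{\theta_1,\theta_0}=u^{\theta_1,\theta_2}$ on $\{\zeta^\theta\leq0\}$, and in the same way
\[\bP(\zeta^\theta\leq0)^2\leq\exp\Big(\int_{\theta_0}^{\theta_1}\psi-\int_{\theta_1}^{\theta_2}\psi\Big)\leq e^{C-cK}.\qedhere\]
\end{proof}

For a given $\ell$, divide each layer into \emph{blocks} $B_t(j)=\{(t,x):jW\leq x-\alpha t<(j+1)W\}$, and put
\[T_t(j,j')=\ell^{-1/3}\Big(\min\{T(p,q):p\in B_t(j),\ q\in B_{t+\ell}(j')\}-\mu\ell\Big).\]

\begin{lemma}\label{lem:block}
For all sufficiently large $\ell$, we have $E[e^{-2T_t(j,j')}]\leq Ce^{-c|j'-j|}$.
\end{lemma}
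\begin{proof}
We may assume that some path joins the two blocks. Translate its ends to $(0,0)$ and $(\ell,x)$, so that $x\geq0$ and $|x-\alpha\ell-(j'-j)W|\leq W$. Let $\lambda=4\ell^{-1/3}$. Take $u=u^{\theta_*,\theta_*+\lambda}$ if $j'\geq j$, and $u=u^{\theta_*-\lambda,\theta_*}$ otherwise. Lemma \ref{lem:identity} and (\ref{eq:psi}) give
\[E[e^{-\lambda(u_\ell(x)-\mu\ell)}]\leq Ce^{-c|j'-j|}.\]
As $T(p,q)\geq u(q)-u(p)$, the least weight between the blocks is at least $u_\ell(x)-O$, where
\[O=\max_{|y|\leq W}|u_0(y)|+\max_{|y|\leq W}|u_\ell(x+y)-u_\ell(x)|.\]
By monotonicity, the masses of $u$ lie between those of two stationary solutions with parameters within $\lambda$ of $\theta_*$. The profiles of those solutions are random walks with drift at most $C\lambda$ in absolute value. So $E[e^{\lambda O}]\leq C$ by (\ref{eq:walk}), and the result follows from the Cauchy--Schwarz inequality.
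\end{proof}

We next need the joint law of two stationary solutions. Let $\theta_1>\theta_2$, and take independent variables $S_y\sim\Exp(\theta_1)$ and $R_y\sim\Exp(\theta_2)$, $y\in\bZ$. These are the service and interarrival times of a stationary queue. Using hats for partial sums, so that $\hat S_y-\hat S_{y-1}=S_y$, the departure and sojourn times are
\[\hat D_x=\max_{y\leq x}\{\hat R_y+\hat S_x-\hat S_{y-1}\},\qquad L_x=\hat D_x-\hat R_x.\]
They satisfy
\begin{equation}\label{eq:queue}
L_x=S_x+(L_{x-1}-R_x)^+,\qquad D_x=S_x+(R_x-L_{x-1})^+.
\end{equation}
We use the following classical facts (see \cite[Chapters 1 and 2]{Kelly}). By Burke's theorem, the $D_y$ are independent $\Exp(\theta_2)$ variables, and $L_x\sim\Exp(\theta_1-\theta_2)$ is independent of $(D_y)_{y\leq x}$. The formula for the waiting time states that
\begin{equation}\label{eq:wait}
\bP\Big(\inf_{k\geq0}\sum_{y=1}^k(R_y-S_y)<-m\Big)=\frac{\theta_2}{\theta_1}e^{-(\theta_1-\theta_2)m}\qquad\text{for }m\geq0.
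\end{equation}

\begin{lemma}\label{lem:twoclass}
If the mass sequences $S$ and $D$ are updated by (\ref{eq:update}) with the same thresholds, then their joint law is unchanged.
\end{lemma}
\begin{proof}
Let $\omega_y$ be the thresholds, and use primes for updated sequences. In terms of partial sums, the update is $\hat S'_y=\hat S_y-m_y=(\hat S_y-\omega_y)\vee\hat S_{y-1}$, where $m_y=S_y\wedge\omega_y$. Put $\tilde\omega_y=(\omega_y-S_y)^++m_{y-1}$. As in Lemma \ref{lem:identity}, $(S',\tilde\omega)$ has the same law as $(S,\omega)$. Let $R'$ be the update of $R$ with the thresholds $\tilde\omega$. Then $(R',S')$ has the same law as $(R,S)$, and it remains to check that
\[(\hat D_x-\omega_x)\vee\hat D_{x-1}=\max_{y\leq x}\big\{(\hat R_y-\tilde\omega_y)\vee\hat R_{y-1}+\hat S'_x-\hat S'_{y-1}\big\}.\]
Both sides have the form $\max_{y\leq x}\{\hat R_y+a_y\}$. On the left, $a_x=S_x-\omega_x$, and $a_y=\hat S'_x-\hat S_{y-1}$ for $y<x$. Since $S'_y-\tilde\omega_y=S_y-\omega_y$, on the right we have the same $a_x$, and for $y<x$
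\[a_y=\hat S'_x-\hat S'_y+(S_y-\omega_y)^+=\hat S'_x-\hat S_{y-1}.\qedhere\]
\end{proof}

\begin{lemma}\label{lem:sandwich}
There are constants $c_1>0$ and $C_1\geq1$ such that the following holds. Let $1\leq K\leq c_1\ell^{1/3}$, $h=C_1K\ell^{-1/3}$ and $x_0\in\bR$. The thresholds between layers $0$ and $\ell$ can be coupled with a stationary queue with rates $\theta_1=\theta_*+h$ and $\theta_2=\theta_*-h$ so that, with probability at least $1-Ce^{-cK}$,
\[b-D_y\leq T((0,x),(\ell,y))-T((0,x),(\ell,y-1))\leq b-S_y\]
whenever $|x-x_0|\leq3KW$ and $|y-x_0-\alpha\ell|\leq3KW$.
\end{lemma}
\begin{proof}
Choose $C_1$ large and then $c_1$ small, so that $|\alpha(\theta_i)-\alpha|\ell\geq8KW$, $h\leq\theta_*/2$, and all the passage times in the statement are finite. Start two solutions $u^1,u^2$ from the law in Lemma \ref{lem:twoclass}, and let $S,D$ be their masses in layer $\ell$. Apply Lemma \ref{lem:exit} at the two ends of the range of $y$. By monotonicity, with the stated probability the minimisers $\zeta_1$ for $u^1_\ell(y)$ and $\zeta_2$ for $u^2_\ell(y-1)$ satisfy $\zeta_1\leq x\leq\zeta_2$, for all $x$ and $y$ in question.

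Omit the layers from the notation. The geodesics from $\zeta_1$ to $y$ and from $x$ to $y-1$ share a node. Exchanging their final parts gives
\[T(x,y)-T(x,y-1)\leq T(\zeta_1,y)-T(\zeta_1,y-1)\leq u^1_\ell(y)-u^1_\ell(y-1)=b-S_y.\]
The geodesics from $x$ to $y$ and from $\zeta_2$ to $y-1$ give the lower bound in the same way.
\end{proof}

\begin{lemma}\label{lem:point}
Let $p=(0,0)$ and $q=(\ell,y)$, where $0\leq y\leq\ell$ and $|y-\alpha\ell|\leq1$.
\begin{enumerate}[(i)]
\item We have $\|(T(p,q)-\mu\ell)^+\|_{L^2}\leq C\ell^{1/3}$.
\item If $\ell=2^n$, the geodesic from $p$ to $q$ leaves the strip $|x-\alpha t|\leq KW$ with probability at most $Ce^{-cK}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We may assume that $\ell$ is large. Let $1\leq K\leq c_1\ell^{1/3}$, $\theta'=\theta_*-\ell^{-1/3}$ and $u=u^{\theta_*,\theta'}$. Let $\zeta$ be the minimiser for $u(q)$. Each of the following fails with probability at most $Ce^{-cK}$.
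\begin{itemize}
\item $u(q)\leq\mu\ell+K\ell^{1/3}$, by Lemma \ref{lem:identity}, (\ref{eq:psi}) and Markov's inequality.
\item $|\zeta|\leq KW$, by Lemma \ref{lem:exit}. Indeed, as the initial masses are ordered, $\zeta$ lies between $\zeta^{\theta_*}(q)$ and $\zeta^{\theta'}(q)$.
\item For all $|x|\leq KW$, both $|u_0(x)|$ and $|T((0,x),q)-T(p,q)|$ are at most $CK^2\ell^{1/3}$, by (\ref{eq:walk}) and the reflection of Lemma \ref{lem:sandwich}.
\end{itemize}
Since $u(q)=u_0(\zeta)+T((0,\zeta),q)$, we obtain
\[\bP\big(T(p,q)>\mu\ell+CK^2\ell^{1/3}\big)\leq Ce^{-cK}.\]
We integrate this bound, using $\|T(p,q)\|_{L^4}\leq C\ell$ on the exceptional event for $K=c_1\ell^{1/3}$.

(ii) We may assume $K\geq100$. For $0\leq k\leq n$, put $\ell_k=2^{-k}\ell$ and $\Delta_k=2^{-k/3}KW/100\geq1$. Consider a node $(t,x)$ of the strip, with $t\leq\ell$ a positive multiple of $\ell_k$, and its optimal path for $u^{\theta_*}$. By stationarity and Lemma \ref{lem:exit}, the displacement over its last $\ell_k$ steps is within $\Delta_k$ of $\alpha\ell_k$, except with probability $C\exp(-cK2^{k/3})$. Apply this on a grid of mesh at most $\Delta_k$ in each such layer, which requires at most $C2^{4k/3}$ nodes in all, and use monotonicity between grid points. Outside an event of probability $Ce^{-cK}$, the displacement is within $2\Delta_k$ of $\alpha\ell_k$ for all these nodes and all $k$.

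We have $\sum_k2\Delta_k<KW/10$. Expanding $\ell-t$ in binary, largest term first, we see that the optimal paths to the nodes of layer $\ell$ nearest to $\alpha\ell\pm KW/2$ stay within $KW/10+1$ of the lines $\alpha t\pm KW/2$. By uniqueness of geodesics, the geodesic from $p$ to $q$ lies between these two paths.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:paths}(i) and (ii)]
For fixed $\ell$ and large $N$, a variable which depends on $C\ell$ consecutive columns has the same law on the cylinder as in the plane.

Fix a large $\ell$, and let $n=\lfloor N/\ell\rfloor$. By Lemma \ref{lem:block}, $\sum_{j'}E[e^{-T_t(j,j')}]\leq C$. Summing over the blocks visited in the layers $0,\ell,\ldots,n\ell$, and using independence, gives
\[E\big[\exp(-\ell^{-1/3}(V_N-\mu n\ell))\big]\leq NC^n.\]
Hence $V_N\geq(\mu-C\ell^{-2/3})N$ with high probability. As $\ell$ is arbitrary, this is the lower bound in (i).

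Now let $\ell=2^n$ and $p_t=(t,\lfloor\alpha t\rfloor)$. For $0\leq k\leq n$, let $\pi_k$ be the path from $p_t$ to $p_{t+\ell}$ formed by the geodesics between the successive nodes $p_{t+j2^{-k}\ell}$. The path $\pi_n$ is deterministic, and lies in the strip of half width $W+1$ about the line of slope $\alpha$ through the origin. By Lemma \ref{lem:point},
\[\bP(\pi_k\text{ leaves the strip})\leq C2^k\exp(-c2^{2k/3}),\qquad\|(\omega(\pi_k)-\mu\ell)^+\|_{L^2}\leq C2^k\ell^{1/3}.\]
Take the first $\pi_k$ which stays in the strip. By the Cauchy--Schwarz inequality, its expected weight is at most
\[\mu\ell+C\ell^{1/3}\Big(1+\sum_{k\geq1}2^k\,\bP(\pi_{k-1}\text{ leaves the strip})^{1/2}\Big)\leq\mu\ell+C\ell^{1/3}.\]
Concatenate these independent paths for $t=0,\ell,2\ell,\ldots$. By Chebyshev's inequality, with high probability the strip contains a crossing of weight at most $(\mu+C/W)N$. This completes (i).

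The cylinder contains $\lfloor N/(2W+4)\rfloor$ disjoint translates of the strip. By Markov's inequality, with high probability at least half of them contain such a crossing. Taking the least $\ell=2^n$ with $C/W\leq\eps/2$, and using (i), gives (ii).
\end{proof}

\section{Separation of nearly optimal paths}\label{separation}

We now prove Theorem \ref{thm:paths}(iii). We first work at a single scale. Let $z\in]0,1[$, let $\ell$ be such that $z^{1/2}W\geq1$, and put
\[K=z^{-1/40},\qquad r=Kz\ell^{1/3},\qquad w=\tfrac12z^{2/3}W,\qquad w'=z^{1/2}W.\]

\begin{definition}
A node $p=(t,y)$ is \emph{efficient} if there are nodes $p_\pm=(t\pm\ell,y_\pm)$ with $|y_\pm-y\mp\alpha\ell|\leq KW$ such that
\[T(p_-,p)+T(p,p_+)\leq T(p_-,p_+)+r.\]
It is \emph{paired} if it is efficient, and another efficient node of its layer lies at a distance in $[w,w']$ from it.
\end{definition}

The two nodes of a pair may use different endpoints $p_\pm$. We shall show that pairs are nevertheless rare, for which we need an estimate for random walks.

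\begin{lemma}\label{lem:barrier}
Let $\Sigma$ be a random walk with steps $R_y-S_y$, where $\theta_1=\theta_*+h$ and $\theta_2=\theta_*-h$, and let $k_0=\lceil h^{-2}\rceil$. For all sufficiently small $h$ and all $m\geq0$,
\[\bP\Big(\min_{k\leq k_0}\Sigma_k\geq-m\Big)\leq Ch(1+m).\]
\end{lemma}
\begin{proof}
The drift is positive, so $\bP(\Sigma_{k_0}\geq1/h)\geq c$ by the Berry--Esseen theorem. This event and the event in the statement are increasing in the steps, and so are positively correlated by Harris's inequality. By (\ref{eq:wait}), with probability at least $1-e^{-2}$ the walk never later falls more than $1/h$ below $\Sigma_{k_0}$. The probability in the statement is therefore at most $C\,\bP(\inf_k\Sigma_k\geq-m)$, and we conclude using (\ref{eq:wait}) again.
\end{proof}

\begin{lemma}\label{lem:pair}
For all sufficiently small $z$, the probability that a given block contains a paired node is at most $Cz^{1/16}$.
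\end{lemma}
\begin{proof}
Translate the block into the interval $[-W,W]$ of layer $0$, so that both nodes of a pair lie in $[-2W,2W]$. Let $h=C_1K\ell^{-1/3}$, $k_0=\lceil h^{-2}\rceil$ and $n=\lceil w'\rceil$. As $\ell^{1/3}\geq z^{-1/4}$, for small $z$ we have
\begin{equation}\label{eq:sizes}
3\leq K\leq c_1\ell^{1/3},\qquad h\sqrt n\leq CKz^{1/4}\leq1,\qquad r\leq\sqrt n.
\end{equation}
Apply Lemma \ref{lem:sandwich} between layers $-\ell$ and $0$, and its reflection between layers $0$ and $\ell$. This gives two independent queues, the second of which we mark with bars. Put
\[\xi^-_y=\bar S_{1-y}-D_y,\qquad\xi^+_y=\bar D_{1-y}-S_y.\]
For endpoints $p_\pm$, define the profile $\Pi(y)=T(p_-,(0,y))+T((0,y),p_+)$. Outside an event of probability $Ce^{-cK}$, we have
\begin{equation}\label{eq:profile}
\xi^-_y\leq\Pi(y)-\Pi(y-1)\leq\xi^+_y\qquad\text{for }|y|\leq8W,
\end{equation}
simultaneously for all endpoints allowed to the nodes of $[-2W,2W]$. At an efficient node, its own profile is within $r$ of its minimum.

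Cover $[-2W,2W]$ by at most $CW/n$ integer intervals $J=[y_0,y_1]$, with $y_0\in n\bZ$ and $y_1=y_0+2n$, so that every pair lies in one of them. Fix $J$, and put
\[\Sigma^\pm(y)=\sum_{y_0<k\leq y}\xi^\pm_k,\qquad O=\max_{y\in J}\big(|\Sigma^+(y)|\vee|\Sigma^-(y)|\big).\]
By (\ref{eq:walk}) and (\ref{eq:sizes}), $\|O\|_{L^4}\leq C\sqrt n$. Suppose that (\ref{eq:profile}) holds and that $J$ contains a pair. The profile of either node is then within $r+2O$ of its minimum at both $y_0$ and $y_1$. Hence
\begin{equation}\label{eq:outer}
\sum_{y_1<y\leq y_1+k}\xi^+_y\geq-r-2O,\qquad\sum_{y_0-k<y\leq y_0}(-\xi^-_y)\geq-r-2O\qquad\text{for all }k\leq k_0.
\end{equation}
Moreover, one of the following events occurs.
\begin{itemize}
\item $F_1$: we have $\xi^+_y\neq\xi^-_y$ for some $y\in]y_0,y_1]$.
\item $F_2$: there are two points of $J$, at distance at least $w$, at which $\Sigma^+$ is within $r$ of its minimum over $J$.
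\end{itemize}
Indeed, off $F_1$ the profiles of both nodes agree with $\Sigma^+$ on $J$, up to additive constants.

We first bound $\bP(F_1)$. If $D_y\neq S_y$ for some $y\in]y_0,y_1]$, then applying (\ref{eq:queue}) up to the first such $y$ shows that
\[L_{y_0}<\max_{y_0<y\leq y_1}\Big(\sum_{y_0<k\leq y}R_k-\sum_{y_0<k<y}S_k\Big).\]
The right hand side is positive, is independent of $L_{y_0}$, and has mean at most $C\sqrt n$. The density of $L_{y_0}$ is at most $2h$. The same applies to the second queue, so $\bP(F_1)\leq Ch\sqrt n\leq CKz^{1/4}$.

Next let $n'=1\vee\lfloor w/2\rfloor\geq w/4$. On $F_2$, the two points enclose one of at most $Cn/n'$ intervals $[k,k+n']\subseteq J$ with $k\in n'\bZ$. For this interval,
\[\Big|\min_{y\in J,\,y\geq k+n'}\Sigma^+(y)-\min_{y\in J,\,y\leq k}\Sigma^+(y)\Big|\leq r.\]
The $\xi^+_y$ are independent, so this difference of minima is $\Sigma^+(k+n')-\Sigma^+(k)$ plus an independent variable. That increment is a difference of two independent Gamma variables of shape $n'$, so its density is at most $C/\sqrt{n'}$. Thus
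\[\bP(F_2)\leq Cnr\,w^{-3/2}\leq CKz^{1/2}.\]

We now combine these bounds with (\ref{eq:outer}). By Burke's theorem, the three families
\[(D_y)_{y\leq y_0},\qquad\big(L_{y_0},(R_y,S_y)_{y_0<y\leq y_1}\big),\qquad(S_y)_{y>y_1}\]
are independent. The same holds for the second queue, with $(-y_1,-y_0)$ in place of $(y_0,y_1)$. Consequently the families $(\xi^-_y)_{y\leq y_0}$, $(\xi^\pm_y)_{y_0<y\leq y_1}$ and $(\xi^+_y)_{y>y_1}$ are independent. The middle one determines $O$, $F_1$ and $F_2$. Conditionally on it, Lemma \ref{lem:barrier} applies to each of the two independent walks in (\ref{eq:outer}). The probability that (\ref{eq:profile}) holds and $J$ contains a pair is therefore at most
\[Ch^2E\big[(1+r+O)^2\bone_{F_1\cup F_2}\big]\leq Ch^2n\,(Kz^{1/4})^{1/2}.\]
Summing over $J$, and using $h^2W=C_1^2K^2$, we obtain the bound
\[CK^{5/2}z^{1/8}+Ce^{-cK}\leq Cz^{1/16}.\qedhere\]
\end{proof}

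A nearly optimal path depends on the thresholds, and so could in principle seek out the rare blocks which contain pairs. The next lemma rules this out.

\begin{lemma}\label{lem:typical}
Let $z$ be sufficiently small, $0<\eps\leq z^{3/2}$ and $\ell=\lceil(z/\eps)^{3/2}\rceil$. With high probability, on every $\eps$-optimal crossing all but $CN/\log(1/z)$ of the nodes are efficient and not paired.
\end{lemma}
\begin{proof}
Note that $z\leq\eps W\leq2z$, so $z^{1/2}W\geq1$ and $r\geq K\eps\ell/2$. Fix $t_0\in\{0,\ldots,2\ell-1\}$, and consider the consecutive slabs of $2\ell$ layers which start from layer $t_0$ and lie in $[0,N]$. Let $n\leq N/(2\ell)$ be their number.

Let $\pi$ be an $\eps$-optimal crossing. Replacing its part in each slab by a geodesic gives another crossing, so the total saving is at most $\eps N$. The saving therefore exceeds $r$ in at most $2N/(K\ell)$ slabs.

For a slab starting at layer $t$, let $j,j',j''$ index blocks in its first, middle and last layers. Call this triple \emph{bad} if $B_{t+\ell}(j')$ contains a paired node, or if $|j'-j|\vee|j''-j'|>K-1$. If the triple visited by $\pi$ is not bad, and the saving in the slab is at most $r$, then the node of $\pi$ in the middle layer is efficient and not paired. Put
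\[U_t(j,j',j'')=\exp\Big(-T_t(j,j')-T_{t+\ell}(j',j'')+\frac{\log(1/z)}{32}\bone_{\mathrm{bad}}\Big).\]
By Lemmas \ref{lem:block} and \ref{lem:pair} and the Cauchy--Schwarz inequality,
\[\sum_{j',j''}E[U_t(j,j',j'')]\leq C+Cz^{-1/32}\big(z^{1/32}+e^{-cK}\big)\leq C_2,\]
where $C_2\geq1$ does not depend on $z$ or $\eps$. Each $U_t(j,j',j'')$ either vanishes or depends only on $C\ell$ consecutive columns of its own slab. So for large $N$ the bound holds on the cylinder, and different slabs are independent.

Sum the product of the $U_t$, over the $n$ slabs, over all sequences of blocks. There are at most $N$ choices of the first block, so the sum has mean at most $NC_2^n$. With high probability, every such product is therefore at most $(2C_2)^n$. By Theorem \ref{thm:paths}(i), we may also assume that $\omega(\pi)\leq(\mu+2\eps)N$. Taking logarithms, the number $n_\pi$ of bad triples visited by $\pi$ satisfies
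\[\frac{\log(1/z)}{32}\,n_\pi\leq n\log(2C_2)+\frac{\omega(\pi)-2n\ell\mu}{\ell^{1/3}}\leq Cn+\frac{2\eps N+4\ell}{\ell^{1/3}}\leq\frac{CN}\ell\]
for large $N$. In the last step we used $\eps\ell^{2/3}\leq2$.

With high probability this holds for all $2\ell$ values of $t_0$. Each layer in $[\ell,N-\ell]$ is the middle layer of exactly one of the resulting slabs. The number of exceptional nodes of $\pi$ is thus at most $2\ell+4N/K+CN/\log(1/z)$, which gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:paths}(iii)]
Let $z_0$ be small, to be chosen in terms of $\eta$, and put
\[z_{k+1}=z_k^{10/9},\qquad c_\eta=z_0^{3/2}.\]
If $\eps>c_\eta$, we can take $\cH$ to be the set of all nodes. Otherwise, let $k_*$ be the last index with $z_k^{3/2}\geq\eps$, and put $\ell_k=\lceil(z_k/\eps)^{3/2}\rceil$. Let $\cH$ be the set of nodes which are efficient and not paired for each of the parameters $(z_k,\ell_k)$, $0\leq k\leq k_*$.

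By Lemma \ref{lem:typical}, with high probability every $\eps$-optimal crossing has at most
\[CN\sum_{k\geq0}\frac1{\log(1/z_k)}=\frac{10\,CN}{\log(1/z_0)}\]
nodes outside $\cH$. We choose $z_0$ so that this is at most $\eta N$.

At the $k$th scale, the range $[w,w']$ contains
\[\big[z_k^{5/3}/\eps,\ z_k^{3/2}/\eps\big]=\big[z_{k+1}^{3/2}/\eps,\ z_k^{3/2}/\eps\big].\]
These intervals, for $0\leq k\leq k_*$, cover $[1,c_\eta/\eps]$. Two distinct nodes of $\cH$ in the same layer, at distance at most $c_\eta/\eps$, would therefore be paired at some scale. This contradicts the definition of $\cH$.
\end{proof}

\section{Applications}\label{applic}

We give three consequences, all under Assumption \ref{ass:exp}, for $\eps\in]0,1]$, and with high probability.

\subsection{The conducting backbone}

Let $g(\delta)=\delta$. The currents on all the edges sum to $NI_N(\eps)$. By Theorem \ref{thm:paths}(iii), at least half of this sum is carried by a set of at most $C\eps N^2$ diodes. Conversely, if a set $\cE$ carries half of it, then by (\ref{eq:power})
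\[\big(NI_N(\eps)/2\big)^2\leq|\cE|\sum_ei_e^2\leq|\cE|\,\eps NI_N(\eps).\]
Theorem \ref{thm:main} then gives $|\cE|\geq c\eps N^2$. This accounts for the two factors in the quadratic law. A proportion of order $\eps$ of the diodes does most of the work, and the mean current through these is of order $\eps$.

\subsection{Stochastic shortest paths}

Read the thresholds as travel times in a network. Theorem \ref{thm:paths} shows that the largest number of disjoint routes, each within $\eps N$ of the shortest, is of order $\eps N$. It also limits randomised routing. Take any probability distribution on $\eps$-optimal crossings, and let $\nu(p)$ be the probability of visiting $p$. With $\cH$ chosen for $\eta=1/2$, the expected number of nodes shared by two independent routes is
\[\sum_p\nu(p)^2\geq\frac1{|\cH|}\Big(\sum_{p\in\cH}\nu(p)\Big)^2\geq\frac c\eps.\]
The uniform distribution on the crossings of Theorem \ref{thm:paths}(ii) attains this order.

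\subsection{Yield stress fluids}

A pore filled with a yield stress fluid transmits no flow below a critical pressure drop. Above it, the flow is commonly modelled by a power $g(\delta)=\delta^m$, $m>0$. For a directed network of such pores, Theorem \ref{thm:main} gives
\[c_m\,\eps^{m+1}\leq I_N(\eps)/N\leq C_m\,\eps^{m+1},\]
where $\eps$ is the excess pressure gradient. The exponent in the macroscopic Darcy law therefore exceeds that of a single pore by exactly one.

\section{Conclusions}

We have studied the current through a lattice of diodes just above the voltage at which it begins to conduct. For bounded thresholds with a bounded density, disorder reduces the current by a positive power of the excess field. For the solvable distribution, we have shown that this power is exactly one, whatever the forward characteristic of the diodes. This proves the quadratic law of Roux and Herrmann for that lattice.

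We expect the same power for general thresholds, and for components which conduct in both directions, as in \cite{RH}. We have not proved this. The passage from Lemmas \ref{lem:block} and \ref{lem:pair} to the separation of paths makes no further use of solvability. Those two lemmas, however, contain the fluctuation exponents $1/3$ and $2/3$, and our proofs of them rely on the explicit stationary solutions.

\end{document}
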